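# Imprecise Convex Hulls in Logarithmic Time per Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family $F$ of $n$ planar regions hides a point sequence $P$, one point per region, and a *retrieval* reveals one point. Let $r$ be the least number of retrievals that determine the cyclic order of $P$ along its convex hull. For overlapping polygons of constant complexity, de Berg, van der Hoog, Rotenberg, Rutschmann and Wong (ESA 2025) find this order with $O(r)$ retrievals in $O(r\log^3 n)$ time, after $O(n\log^3 n)$ preprocessing.

We give a deterministic algorithm that makes at most $3r$ retrievals and takes $O((r+1)\log n)$ time, after $O(n\log n)$ preprocessing. All three bounds are optimal. For $k$-gons, the running times grow by a factor $k$, with $\log(kn)$ in place of $\log n$. The logarithmic bound also holds for unit disks, however much they overlap. For arbitrary disks we obtain the first polylogarithmic time per retrieval.

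## 1 Introduction

Rough positions are often cheap and exact positions expensive. To compute a convex hull from such data, we want to take few exact measurements and spend little time choosing them.

**Imprecise geometry.** We use the model of Held and Mitchell [14]. A family $F=(R_1,\dots,R_n)$ of regions is given for preprocessing. A *realisation* of $F$ is a sequence of points, one from each region. During reconstruction, an algorithm accesses the true realisation $P$ by *retrievals*, each of which replaces a region by its true point. It may stop once all remaining realisations have the same order along their convex hull.

**Instance-optimality.** Let $r=r(F,P)$ be the number of retrievals needed by an algorithm that knows which regions to choose. An algorithm is *instance-optimal* if it always makes $O(r)$ retrievals. Since $r$ can be much smaller than $n$, we want the reconstruction time to scale with $r$ too. This rules out inspecting every hull vertex. It also rules out data structures that amortise their updates against the $n$ initial insertions.

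**Prior instance-optimal work.** Bruce, Hoffmann, Krizanc and Raman [6] gave a strategy with at most $3r$ retrievals and showed that the factor 3 is optimal. They did not analyse its running time. Logarithmic time per retrieval is known for sorting intervals [16], and for the Pareto front of disjoint [17] and, recently, overlapping [4] axis-aligned rectangles.

For convex hulls, the best bounds are those of de Berg et al. [3], shown in Table 1. Löffler and Raichel [20] treat disks of bounded ply and bounded size ratio. Their retrieval count is governed by the worst realisation of $F$, so it is not instance-optimal.

**Our contributions.** We settle the complexity of the problem for polygons of constant complexity (Theorems 17 and 21). We also improve both disk bounds of [3], and we handle disks with no restriction on radii or overlap. All our algorithms are deterministic, make at most $3r$ retrievals for the full hull, and allow duplicate and collinear points.

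| Shapes | Overlap | Preprocessing | Time per retrieval | Source |
|---|---|---|---|---|
| $O(1)$-gons | any | $O(n\log^3 n)$ | $O(\log^3 n)$ | [3] |
| $k$-gons | any | $O(kn\log^3(kn))$ | $O(k\log^3(kn))$ | [3] |
| unit disks | ply $k$ | $O(kn\log^3 n)$ | $O(k\log^3 n)$ | [3] |
| disks, radii in $[1,k]$ | none | $O(kn\log^3 n)$ | $O(k\log^3 n)$ | [3] |
| $O(1)$-gons | any | $\Theta(n\log n)$ | $\Theta(\log n)$ | Thms. 17, 21 |
| $k$-gons | any | $O(kn\log(kn))$ | $O(k\log(kn))$ | Thm. 17 |
| unit disks | any | $O(n\log n)$ | $O(\log n)$ | Thm. 19 |
| disks, radii in $[1,k]$ | none | $O(kn+n\log^2 n)$ | $O(k\log n+\log^2 n)$ | Thm. 19 |
| all disks | any | $O(n\log^2 n)$ | $O(\log^5 n)$ | Thm. 20 |

*Table 1: Instance-optimal convex hull reconstruction. Times per retrieval are amortised over the reconstruction alone.*

Two gaps remain. We do not reach logarithmic time for arbitrary disks, and we do not know whether the factor $k$ for $k$-gons is necessary.

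**Techniques.** The algorithm of [3] maintains the outer hull of the regions. We instead sweep over directions and ask which regions could be extreme in each, as in Kahan's problem of finding a maximum [18]. We skip directions that need no retrieval by using a static *inner* hull, a notion studied in [21] and used in [20] to classify disks. Retrievals can only enlarge the inner hull, so one static chain contains everything worth skipping. Our retrieval bound uses the witness method of [6].

**Organisation.** Section 2 gives definitions and tools. Section 3 presents a strategy for general regions, and Section 4 implements it using two kinds of query. Sections 5 and 6 answer these queries for polygons and disks. Section 7 gives lower bounds.

## 2 Preliminaries

A *region* is either a single point or a compact set that is the closure of its connected interior. We write $G$ for the current family, in which retrieved regions have become points. Coinciding point regions are merged into one region that lists their indices.

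**Hull order.** The *hull order* of a realisation is the clockwise cyclic sequence of the occupied locations on the boundary of its convex hull. Each location is recorded as a set of indices. As in [3], this includes duplicates and points inside hull edges. Realisations contained in a line have no cyclic order and get the value $\bot$. We assume that the true realisation $P$ is not contained in a line.

A family is *finished* if all its realisations have the same hull order. Thus $r$ is the least size of a set of regions whose retrieval makes $F$ finished.

The formal problem in [3] concerns a quarter hull, delimited by two sentinel points at infinity. For polygons this is a special case of ours, since a projective map turns the sentinels into ordinary point regions. Our assumption on $P$ then holds automatically.

**Witnesses.** A set $W$ of unretrieved non-point regions is a *witness* if every set whose retrieval makes $F$ finished intersects $W$. A strategy that retrieves only witnesses retrieves disjoint witnesses, and hence at most $r$ of them [6].

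### 2.1 Data structures

We work on a real RAM. For disks, we also allow roots of constant-degree polynomials. We use the following results for $N$ objects.

- Convex layers can be computed in $O(N\log N)$ time [10]. So can the upper envelope of segments [15], or of continuous functions that pairwise cross at most twice [23].
- An upper hull can be kept in a balanced tree under insertions, in $O(\log N)$ worst-case time each [22].
- An initially empty point set can be maintained in linear space with $O(\log N)$ amortised time per insertion, deletion and extreme-point query [5].
- Disjoint horizontal segments can be maintained in linear space with $O(\log N)$ worst-case time per update and vertical ray-shooting query [13].
- A *counter tree* is a segment tree over $N$ non-negative counters. In $O(\log N)$ time, it adds a value to a range or finds the next positive counter.

Where a cited structure needs general position, we perturb its input symbolically [12]. This only breaks ties in its answers.

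## 3 Witnesses and an instance-optimal reconstruction strategy

Fix a direction $\theta$. The *height* of a point $w$ is $h_w(\theta)=\langle w,\theta\rangle$, and "above" and "below" refer to this height. Let $\ell_R(\theta)$ and $u_R(\theta)$ be the least and the greatest height in a region $R$.

**Definition 1.** Let $g(\theta)=\max_{R\in G}\ell_R(\theta)$. The *base line* $\lambda$ is the line at height $g(\theta)$. A region $R$ is a *leader* if $\ell_R(\theta)=g(\theta)$, and a *contender* if $u_R(\theta)\ge g(\theta)$. It *rises* if $u_R(\theta)>g(\theta)$.

Every contender meets $\lambda$, because it is connected. Every non-point leader rises. The highest point of any realisation lies on or above $\lambda$.

**Definition 2.** A *conflict* at $\theta$ consists of three distinct regions $A,B,C$ and points $a\in A$, $b\in B$, $c\in C$. The points have a common height $\eta\ge g(\theta)$, the point $b$ lies on the closed segment $ac$, and at least one of the following holds:

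- (C1) $b\in\{a,c\}$;
- (C2) $\ell_B(\theta)<\eta$;
- (C3) $u_A(\theta)>\eta$ or $u_C(\theta)>\eta$.

We call $B$ the *middle* region and $A,C$ the *outer* regions. The conflict is *exposed* if every other region $R$ has $u_R(\theta)\le\eta$. A direction with no conflict is *clear*.

Retrievals shrink regions and never decrease $g$, which gives the following.

**Observation 3.** A clear direction stays clear under retrievals.

Our strategy is simple: *while some direction has an exposed conflict, retrieve the non-point regions of that conflict.*

### 3.1 Proving that the strategy retrieves only witnesses

**Lemma 4.** A direction that is not clear has an exposed conflict.

*Proof.* Suppose that at least three regions rise. Take the three with the largest $u_R$, and let $\eta$ be the smallest of these values. All three meet the line at height $\eta$ and have points below it. This gives an exposed conflict by (C2).

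Otherwise, every conflict lies on $\lambda$, and we need one that contains all rising regions.

- If no region rises, any conflict will do.
- If two rise, add any third contender. One of the two is outer, so (C3) holds.
- If exactly one region $R$ rises and there are only three contenders, every conflict contains $R$.
- If exactly one region $R$ rises and there are more contenders, choose points on $\lambda$ from $R$ and three others. Two of the others lie weakly on the same side of the point of $R$. With these two, $R$ is outer and (C3) holds. ∎

**Lemma 5.** The non-point regions of an exposed conflict form a witness.

*Proof.* Call this set $W$. It is non-empty, as three distinct point regions satisfy none of (C1)–(C3). Suppose that we retrieve a set disjoint from $W$. We may then still place the points of $A,B,C$ at $a,b,c$, with all other points at their true positions.

If this realisation is collinear, its hull order differs from that of $P$. Otherwise, the line at height $\eta$ supports its hull. Under (C1), two regions share a hull location. One of them is in $W$, and moving its point changes the hull order.

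If (C1) fails, name the points so that $a,b,c$ occur in clockwise order. Move $b$ below the line if (C2) holds, and otherwise move $a$ or $c$ above it. The three points now make a strict counterclockwise turn, so they cannot occur in clockwise order on the hull. In all cases the family is not finished. ∎

### 3.2 Proving that the strategy is instance-optimal

**Lemma 6.** If every direction is clear, then $G$ is finished.

*Proof.* The realisations of $G$ form a connected space, so it suffices to show that the hull order is locally constant. Fix a realisation $Q$.

Suppose that $Q$ lies on a line. Since $P$ does not, $G$ has at least three regions, one of which is a non-point region $R$. Choose three regions including $R$. The line supports $Q$ in both normal directions, and $R$ has a point off the line. One of the two directions therefore gives a conflict by (C2) or (C3). So the hull of $Q$ is a proper polygon.

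By (C1), no two regions share a location on its boundary. Consider three consecutive points on a hull edge. By (C2) and (C3), the middle region lies weakly outside the line of the edge, and the outer regions lie weakly inside. Hence, in any realisation close to $Q$, the three points still make a weakly convex turn.

Corners remain strictly convex, and interior points remain interior. The polygon through the boundary points, in their old order, is therefore still the convex hull. ∎

Lemmas 4–6 give the following.

**Theorem 7.** For any family of regions, the strategy retrieves at most $r$ witnesses, and thus at most $3r$ regions, and ends with a finished family.

## 4 An efficient reconstruction program

We clear the four quarters of the circle of directions one after another. Each quarter has its own data structures, and a retrieval updates all four. After a rotation, the directions of a quarter are $(t,1)$ for $t\in[-1,1]$, and we refer to them by $t$. Now $h_w(t)=y(w)+t\,x(w)$ is linear, $u_R$ is convex, and $\ell_R$ is concave.

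We keep two upper hulls in balanced trees. One is for all point regions, including collinear ones, and the other is for the retrieved points. Beyond these, the program needs three operations:

- $\mathrm{Top}(t)$ returns the four non-point regions of $G$ with the largest $u_R(t)$, or all of them if there are fewer.
- $\mathrm{Next}(j)$ is defined in Section 4.2.
- A *local computation* takes $O(1)$ regions and an interval of directions. It finds the upper envelope of their functions $\ell_R$, and an exposed conflict of this subfamily in the interval if there is one.

Let $\tau\ge\log n$ be such that, starting from the preprocessed state, any $q$ such operations and retrieval updates take $O(q\tau)$ total time.

### 4.1 Testing a direction

To *thin* a set of collinear points is to keep the two outermost points and one more, if there is one. A subfamily $T\subseteq G$ *represents* $G$ at $t$ if it contains all non-point contenders and a thinned set of the point contenders. A point dropped by thinning at $t$ is not a contender in any other direction of the quarter, because one of the two outermost points is then higher.

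**Lemma 8.**

(a) Let $t$ be clear. If four contenders each have a chosen point on $\lambda$, these points are distinct and the middle two belong to point regions. In particular, there are at most three non-point contenders.

(b) If $T$ represents $G$ at $t$, then $t$ is clear for $T$ if and only if it is clear for $G$.

*Proof.* (a) The points are distinct by (C1). The second region is the middle of the first three, so it is a leader. It is outer among the last three, so it does not rise. Hence it is a point. The third region is symmetric.

(b) Both families have the same base line. Suppose that $t$ is clear for $T$ and that some point contender is missing from $T$. Let $s$ be the segment spanned by the point contenders. Apply (a) to the three kept points and a non-point contender. This shows that the contender avoids $s$, and by (C3) it does not rise.

A conflict in $G$ therefore lies on $\lambda$ and has a non-point middle region. At most one of its outer regions is a point. Replacing that point by a kept one gives a conflict in $T$, a contradiction. The converse is immediate. ∎

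**Lemma 9.** In $O(\tau)$ amortised time, we can *test* a direction $t$. The test returns either an exposed conflict, or $O(1)$ regions that represent $G$ at $t$ and show that $t$ is clear.

*Proof.* Let $T$ consist of $\mathrm{Top}(t)$ and a thinned set of the highest point regions.

Suppose that $T$ has an exposed conflict, at height $\eta$. Omitted points have height at most $\eta$. If a non-point region is omitted, one of the four in $\mathrm{Top}(t)$ is outside the conflict. So omitted non-point regions also have $u_R(t)\le\eta$. Thus $g(t)\le\eta$, and the conflict is exposed in $G$.

Otherwise, $t$ is clear for $T$ by Lemma 4. By Lemma 8(a), every omitted non-point region is strictly below the base line of $T$. So $T$ represents $G$, and Lemma 8(b) applies. ∎

### 4.2 Checkpoints and quiet gaps

Let $g_0$ be the function $g$ of the original family $F$. Let $\varphi$ be the greatest convex function on $[-1,1]$ with $\varphi\le g_0$. At all times, $\varphi\le g_0\le g$.

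For polygons and disks, $g_0$ consists of finitely many concave arcs, and $\varphi$ is the lower convex hull of their endpoints. Its vertices $-1=t_0<\dots<t_m=1$ are the *checkpoints*, and they satisfy $\varphi(t_i)=g_0(t_i)$. *Gap* $j$ is the interval $[t_j,t_{j+1}]$. The slope of $\varphi$ on gap $j$ is $\sigma_j$, and $\sigma_0<\sigma_1<\cdots$.

**Lemma 10.** The following hold in $F$.

(a) A region is a leader at no more than two checkpoints, and these are consecutive. Hence $m=O(n)$.

(b) Each $t_i$ with $0<i<m$ has two distinct leaders, a *left* and a *right* one. All lowest points of the left leader have $x\le\sigma_{i-1}$. All lowest points of the right leader have $x\ge\sigma_i$.

*Proof.* (a) If the concave function $\ell_R$ met $\varphi$ at two non-consecutive checkpoints, it would exceed $\varphi=g_0$ at a checkpoint between them.

(b) Some region $R$ has $\ell_R=g_0\ge\varphi$ along a sequence decreasing to $t_i$. By continuity, it is a leader at $t_i$. Any of its lowest points $w$ at $t_i$ has $h_w(t_i)=\varphi(t_i)$ and $h_w\ge\ell_R$, so $x(w)\ge\sigma_i$. The left leader is symmetric. They differ because $\sigma_{i-1}<\sigma_i$. ∎

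We now define the gaps that the sweep may skip. The first three notions are static.

- Suppose that $t_i$ has at most three non-point leaders in $F$. Its *owners* are then these leaders and a thinned set of its point leaders. Otherwise, it has no owners. Let $O_j$ be the set of owners of $t_{j-1},\dots,t_{j+2}$.
- Gap $j$ is *plain* if $2\le j\le m-3$, both its ends have owners, and all its directions are clear for the family $O_j$.
- Gap $j$ is *sound* if gaps $j-2,\dots,j+2$ exist and are plain.
- An *intruder* at $t_i$ is an unretrieved non-point region $R$ with $u_R(t_i)\ge\varphi(t_i)$ that owns none of $t_{i-1},t_i,t_{i+1}$.
- A retrieved point $p$ *covers* $t_i$ if $h_p(t_i)\ge\varphi(t_i)$.
- Gap $j$ is *quiet* if it is sound, has no intruder at either end, and none of $t_{j-1},\dots,t_{j+2}$ is covered.

The operation $\mathrm{Next}(j)$ returns the first gap from $j$ onwards that is unsound or has an intruder at one of its ends.

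Since $h_p-\varphi$ is concave, each retrieved point covers an interval of checkpoints, which we find by binary search. We record these intervals in a counter tree. Together with $\mathrm{Next}$, this finds the next gap that is not quiet.

In preprocessing, binary search on the concave function $\ell_R-\varphi$ finds the checkpoints at which $R$ is a leader. Then $O(n)$ local computations identify the plain gaps.

**Lemma 11.** Let $2\le j\le m-3$. Suppose that both ends of gap $j$ have owners and no intruder, and that $t_{j-1},\dots,t_{j+2}$ are uncovered. Then $O_j$ represents $G$ throughout gap $j$. In particular, quiet gaps are clear.

*Proof.* A retrieved owner would cover its checkpoint, so $O_j\subseteq G$. Let $R$ be a contender somewhere in the gap. As $g\ge\varphi$ and $u_R-\varphi$ is convex on the gap, we have $u_R\ge\varphi$ at one of its ends.

So $R$ is not a retrieved point. If $R$ is a non-point region, it belongs to $O_j$, since it is not an intruder. If $R$ is an original point, it is a leader at that end. It is then an owner or was dropped there by thinning. The last claim follows from Lemma 8(b). ∎

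**Lemma 12.** Let $2\le j\le m-3$. Suppose that $t_{j-1},\dots,t_{j+2}$ are uncovered and $[t_{j-1},t_{j+2}]$ is clear. Then gap $j$ is plain and has no intruder at either end.

*Proof.* The four checkpoints have the same base lines and leaders in $G$ as in $F$. By Lemma 8(a), they all have owners.

Let $t_i$ be one of them, and let $R$ be a contender at $t_i$ that is not a leader. Choose $z\in R\cap\lambda$, and lowest points $w',w$ of the left and right leader. By (C2), $z$ is not on the segment $w'w$. So $R$ is outer, and by (C3) it does not rise. This proves two facts:

1. At these four checkpoints, every rising region is a leader.
2. Either $x(z)>\sigma_i$ or $x(z)<\sigma_{i-1}$.

Now let $i\in\{j,j+1\}$. By fact 2, $R$ rises at $t_{i+1}$ or at $t_{i-1}$. By fact 1, it is a leader there, and thus an owner. Hence neither end of the gap has an intruder. By Lemmas 11 and 8(b), the gap is clear for $O_j$. ∎

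### 4.3 Certifying an interval

The procedure $\mathrm{Certify}(\alpha,\beta)$ stops and returns an exposed conflict as soon as one of its tests finds one. It first tests $\alpha$, and initialises a set $K$ with one leader at $\alpha$. It then proceeds as follows.

1. Let $M=\max_{R\in K}\ell_R$. For each $R\in K$ that attains $M$ in $[\alpha,\beta]$, test the first and the last direction $\alpha_R,\beta_R$ in $[\alpha,\beta]$ at which it does so.
2. If $g>M$ at one of these directions, add one leader of that direction to $K$ and return to step 1.
3. Let $T$ be the union of the sets returned by the tests. If $T$ has a conflict in $[\alpha,\beta]$, test that direction. Otherwise, report that $[\alpha,\beta]$ is clear.

**Lemma 13.** Let $[\alpha,\beta]\subseteq[t_i,t_{i'}]$. Suppose that some linear function $f$ satisfies $f\ge\varphi$ at $t_i$ and $t_{i'}$, and $f\le g$ on $[\alpha,\beta]$. Suppose also that the highest retrieved point, if there is one, does not change in $(\alpha,\beta)$. Then $\mathrm{Certify}(\alpha,\beta)$ returns an exposed conflict or correctly reports that the interval is clear. It takes $O(\tau)$ amortised time.

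*Proof.* In step 3, the intervals $[\alpha_R,\beta_R]$ cover $[\alpha,\beta]$, and $R$ is a leader at both ends of its interval. For any region $R'$, the function $u_{R'}-\ell_R$ is convex. So if $R'$ is a contender somewhere in $[\alpha_R,\beta_R]$, it is a contender at one of the ends. Thus $T$ represents $G$ throughout $[\alpha,\beta]$, and correctness follows from Lemma 8(b).

For the running time, we show that $|K|\le7$. Each member of $K$ is found as a leader at a clear direction. At most two are found at $\alpha$ or $\beta$, and at most one other is a retrieved point.

Any further member is an original region $R$, found at some $s\in(t_i,t_{i'})$. Put $d_R=\ell_R(s)-f(s)\ge0$. Let $w$ be a lowest point of $R$ at $t_i$. The linear function $h_w-f$ is at most $0$ at $t_i$ and at least $d_R$ at $s$. It is therefore at least $d_R$ on $[s,t_{i'}]$. Arguing symmetrically from $t_{i'}$, we obtain
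$$u_R\ge f+d_R\quad\text{on all of }[t_i,t_{i'}].$$

If $R$ is a point, this forces its height function to equal $f$, so there is at most one such point. Among the non-point members, take the one with the least $d_R$. At the direction where it was found, $g=f+d_R$, so all these members are contenders there. That direction is clear, so there are at most three of them by Lemma 8(a). ∎

### 4.4 The sweep

**Algorithm 1.** Set $\alpha=-1$. While $\alpha<1$, let $j$ satisfy $t_j\le\alpha<t_{j+1}$, and do the following.

1. If gap $j$ is quiet, *jump*: move $\alpha$ to the start of the next gap that is not quiet, and end this iteration.
2. Let $p$ be the retrieved point that is highest just after $\alpha$. Let $\gamma$ be the next direction at which the highest retrieved point changes. Put $\gamma=1$ if there is no such direction in the quarter.
3. If $p$ exists and covers both ends of gap $j$, let $t_{i'}$ be the last checkpoint that it covers. Otherwise, let $t_{i'}=t_{j+1}$. Put $\beta=\min(\gamma,t_{i'})$.
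4. Run $\mathrm{Certify}(\alpha,\beta)$. If it returns a conflict, retrieve its non-point regions. Otherwise, set $\alpha=\beta$.

Lemma 13 applies with $i=j$. In the first case of step 3, take $f=h_p$. In the second, take the linear piece of $\varphi$ on gap $j$. By Observation 3 and Lemma 11, every direction that the sweep has passed is clear.

**Lemma 14.** Algorithm 1 performs $O(r+1)$ iterations.

*Proof.* By Lemma 5, at most $r$ iterations retrieve, and at most $3r$ points are ever retrieved. Each new point creates at most two breakpoints in the upper envelope of the retrieved points. So $O(r+1)$ iterations move $\alpha$ to $\gamma$ or to the last checkpoint covered by a point. The last gap is never quiet, so each jump is followed by an iteration that is not a jump.

It remains to count the iterations that take the second case of step 3 and move $\alpha$ to $t_{j+1}$. There is at most one for each gap. In hindsight, *mark* a gap if any of the following holds:

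- it is the first or the last gap;
- it contains a breakpoint that the envelope of the retrieved points has at some moment;
- some retrieved point covers exactly one of its ends;
- it contains $\alpha$ at the moment of a retrieval in this sweep.

There are $O(r+1)$ marked gaps. We show that each iteration that remains to be counted has a marked gap within distance four.

Suppose that it takes place in gap $j$ and that gaps $j-4,\dots,j+4$ are unmarked. The family $G$ then does not change until $\alpha$ has passed all these gaps. So $[t_{j-3},t_{j+4}]$ is already clear for $G$.

If a retrieved point covered one of $t_{j-3},\dots,t_{j+4}$, it would cover all of them. The point $p$ is the highest retrieved point throughout gap $j$, so it would cover both ends of that gap. This contradicts the case taken in step 3.

Hence Lemma 12 applies to gaps $j-2,\dots,j+2$. It shows that gap $j$ is quiet, contradicting step 1. ∎

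**The output.** After the four sweeps, $G$ is finished by Lemma 6. Fix a reference point in each region during preprocessing. Let $Q$ use the true points of the retrieved regions and the reference points of the others. Then $Q$ has the same hull order as $P$. This order lists the hull edges of $Q$ by direction, each with the points on it, and these points belong to contenders.

We run the sweeps once more, now with no retrievals and with the same bound on iterations.

- A call to $\mathrm{Certify}$ knows all contenders in its interval. They are $O(1)$ regions, plus points dropped by thinning. The latter form $O(1)$ ranges in the tree of point regions. So the call contributes $O(1)$ pieces of the output.
- In a quiet gap, Lemma 11 shows that the edges of $Q$ depend only on static data. We precompute them for all plain gaps and store them in order in one array. By Lemma 10(a), it has size $O(n)$. A jump contributes one subarray.

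The output is thus a cyclic list of $O(r+1)$ pieces. Each is a single region, or a range in an array or a balanced tree.

**Theorem 15.** Given the preprocessed structures, the program computes the hull order of $P$ with at most $3r$ retrievals in $O((r+1)\tau)$ time.

## 5 Regions that are simple $k$-gons

To answer $\mathrm{Top}$, we need extreme-point queries under deletions. The structure of [5] cannot be applied to all vertices directly, since its amortisation includes their insertion. We apply it only to points near a deletion, and use convex layers for the rest. Convex layers have also been used to handle few deletions in outlier removal [2].

**Lemma 16.** A set of $N$ points can be preprocessed in $O(N\log N)$ time into a structure of size $O(N)$ that supports deletions, reinsertions and queries for a highest present point in a direction $t\in[-1,1]$. Any $q$ such operations take $O(q\log N)$ total time.

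*Proof.* Perturb the points symbolically and compute their convex layers. For a point $v$, let $J_v$ be the interval of directions in which $v$ is highest in its own layer. Store each non-empty $J_v$ as a horizontal segment in the structure of [13], with the segments ordered vertically by layer.

Call a point *touched* if it has ever been deleted. When a point is first touched, remove its segment permanently. In an initially empty structure $\mathcal B$ from [5], keep every present point that is touched or is adjacent in its layer to a touched point. Each operation causes $O(1)$ updates to the two structures.

For a query $t$, shoot a ray to find an untouched point $w$ with $t\in J_w$ in the outermost possible layer. Return the higher of $w$ and the highest point of $\mathcal B$.

To see that this is correct, let $v$ be the highest present point, and suppose that $v\notin\mathcal B$. Then $v$ and its neighbours are untouched, and hence present. So $v$ is a local maximum of its layer, which means that $t\in J_v$. The layer of $w$ is therefore not deeper than that of $v$. As $w$ is highest in its layer, it is at least as high as $v$. Since $w$ is present, $w=v$. ∎

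**Theorem 17.** Let $F$ consist of $n$ points and simple polygons, each with at most $k$ vertices, with arbitrary overlap. We can preprocess $F$ in $O(kn\log(kn))$ time into a structure of size $O(kn)$. We can then compute the hull order of $P$ with at most $3r$ retrievals in $O((r+1)\,k\log(kn))$ time.

*Proof.* The function $g_0$ is the upper envelope of $O(kn)$ segments, so we obtain $\varphi$ in $O(kn\log(kn))$ time. We show that $\tau=O(k\log(kn))$.

*Top.* Store all polygon vertices using Lemma 16. A retrieval deletes the vertices of one polygon. To answer a query, find a highest vertex and delete the vertices of its polygon. Do this four times, and then reinsert the deleted vertices.

*Next.* A polygon has $u_R(t_i)\ge\varphi(t_i)$ exactly when one of its vertices $v$ has $h_v(t_i)\ge\varphi(t_i)$. For each vertex, these checkpoints form an interval. We exclude the checkpoints equal or adjacent to one that $R$ owns. By Lemma 10(a), these are at most four consecutive checkpoints.

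So $R$ intrudes on a union of at most $2k$ intervals, which we find by binary search. In a counter tree over the gaps, add one to each unsound gap. For each of the intervals, also add one to the gaps with an end in it. A retrieval undoes $O(k)$ additions, and $\mathrm{Next}$ searches for a positive counter.

*Local computations.* The functions $\ell_R$ and $u_R$ of $O(1)$ polygons have $O(k)$ breakpoints and crossings. It suffices to inspect these directions, and one direction between each consecutive pair.

Consider a direction with at least three contenders. If one of them has points on both sides of $\lambda$, there is a conflict. Otherwise $\lambda$ supports every contender, and we look for a conflict by sorting their intersections with $\lambda$. Each intersection is a single vertex or lies on a convex hull edge of its polygon. So the intersections have total complexity $O(k)$ over all inspected directions. Once a conflict is found, the proof of Lemma 4 yields an exposed one. The total time is $O(k\log k)$.

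The preprocessing and space bounds follow, and Theorem 15 gives the reconstruction time. ∎

## 6 Regions that are disks

Put $\omega(t)=\sqrt{1+t^2}$. A disk with centre $c$ and radius $\rho$ has $u_R=h_c+\rho\omega$ and $\ell_R=h_c-\rho\omega$. Two distinct functions of this form cross at most twice. So we obtain $\varphi$ in $O(n\log n)$ time, and local computations take $O(1)$ time.

### 6.1 Disks of bounded radii

**Lemma 18.** Let $F$ consist of disks with radii in $[1,k]$, with arbitrary overlap. Each disk intrudes at the ends of only $O(k)$ sound gaps, and we can find these in $O(k+\log n)$ time.

*Proof.* Fix a disk with centre $c$, and let $\delta=\varphi-h_c$. This function is convex. At every checkpoint, $\delta\ge-\sqrt2\,k$. At a checkpoint where the disk intrudes, $\delta\le\sqrt2\,k$.

Let $j$ be a sound gap with $\sigma_{j-2}\ge x(c)$, and let $A$ be the left leader at $t_j$. By Lemma 10, $A$ is not a leader at $t_{j-2}$ or at $t_{j+1}$. Each of these two checkpoints has two rising leaders, so a third contender would create a conflict by (C3). Since $A$ belongs to $O_{j-2}$ and $O_j$, and gaps $j-2$ and $j$ are plain, we get $u_A<\varphi$ at both checkpoints.

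The highest point $z$ of $A$ at $t_j$ has $h_z(t_j)\ge\varphi(t_j)+2$. Comparing this with $h_z(t_{j-2})<\varphi(t_{j-2})$ gives $x(z)>\sigma_{j-2}\ge x(c)$. Therefore
$$\delta(t_{j+1})>h_z(t_{j+1})-h_c(t_{j+1})\ge h_z(t_j)-h_c(t_j)\ge\delta(t_j)+2 .$$
Moreover, $\delta$ is non-decreasing from $t_{j-2}$ onwards. So the disk can intrude only at the first $O(k)$ such gaps.

Symmetrically, it can intrude only at the last $O(k)$ sound gaps with $\sigma_{j+2}\le x(c)$. At most four sound gaps satisfy neither condition. All these candidates are consecutive among the sound gaps, and a binary search for $x(c)$ locates them. ∎

**Theorem 19.** We can compute the hull order of $P$ with at most $3r$ retrievals, within the following bounds.

(a) For unit disks with arbitrary overlap: $O(n\log n)$ preprocessing and $O((r+1)\log n)$ reconstruction time.

(b) For pairwise disjoint disks with radii in $[1,k]$: $O(kn+n\log^2 n)$ preprocessing and $O((r+1)(k+\log n)\log n)$ reconstruction time.

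*Proof.* By Lemma 18, a counter tree supports $\mathrm{Next}$ with $O(k\log n)$ time per retrieval. For (a), we answer $\mathrm{Top}$ by applying Lemma 16 to the centres.

For (b), split the disks into $O(1+\log k)$ classes with radii in $[2^i,2^{i+1})$. Within a class, two radii differ by less than half the distance between the centres. The two directions in which the disks are equally high are therefore more than $120^\circ$ apart. So their functions $u_R$ cross at most once in a quarter.

Extend these functions horizontally to the left. To the right, extend them by rays whose slopes reverse the order at $t=-1$. Every pair now crosses exactly once. The envelope of such pseudo-lines can be maintained with $O(\log^2 n)$ worst-case update time and $O(\log n)$ query time [1]. With one structure per class and temporary deletions, $\mathrm{Top}$ takes $O(\log^2 n+\log k\log n)$ time. ∎

### 6.2 Arbitrary disks

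A large disk may intrude at many scattered checkpoints. We deal with this by adapting Chan's dynamic hull structure [7, 8], with the pruning rule of Kaplan et al. [19]. The hierarchy below is theirs. We repeat its analysis because we must answer $\mathrm{Next}$ and may not amortise against the preprocessing.

We use shallow cuttings [9]. For $h$ planes in $\mathbb R^3$ and $1\le K\le h$, one can compute $O(h/K)$ interior-disjoint vertical triangular prisms, unbounded upwards, in $O(h\log h)$ time. They cover all points with at most $K$ planes above them. Each prism comes with a list of the $O(K)$ planes that meet it.

Map a disk to the plane $z=y(c)+x(c)\,s+\rho\,w$, and restrict the cutting to the curve $(s,w)=(t,\omega(t))$. We call a disk *higher* at $t$ if its value $u_R(t)$ is larger, with ties broken by perturbation. We obtain a partition of $[-1,1]$ into $O(h/K)$ intervals, called *slots*. Each slot has a list of $O(K)$ disks, and:

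$(*)$ *The list of the slot containing $t$ includes every disk that has fewer than $K$ higher disks at $t$.*

**Theorem 20.** Any family of $n$ disks and points can be preprocessed in $O(n\log^2 n)$ time. We can then compute the hull order of $P$ with at most $3r$ retrievals in $O((r+1)\log^5 n)$ time.

*Proof.* *Groups.* We build a *group* on a set $H$ of $h$ disks as follows. Let $I=\max(5,\lceil\log_2h\rceil)$ and $H_I=H$. For the levels $i=I,I-1,\dots,5$, compute slots for $H_i$ with $K=2^i$, using a single slot if $K\ge|H_i|$.

After computing level $i$, *prune* every disk that has now appeared in more than $c_0I$ lists. That is, remove it from the lists of level $i$ and leave it out of $H_{i-1}$. The lists have total size $O(hI)$, so for a large constant $c_0$ we prune at most $h/2$ disks. The pruned disks recursively form the next group. Each disk appears in $O(\log n)$ lists of a group.

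*Updates.* Each list counts how many of its disks have been retrieved since the group was built. When the count of a list at level $i>5$ reaches $2^{i-2}$, we *kill* its live disks in this group. Here a disk is *live* in a group if it is not pruned, killed or retrieved.

A killed disk is passed on through all later groups and forms a new last group. When a group built on $h$ disks has passed on $h/4$ disks, we rebuild it and all later groups from their live disks, including the one being passed.

Each unretrieved disk is live in exactly one group. Each group is built on at most $3/4$ as many disks as the previous one, so there are $O(\log n)$ groups.

*Claim.* Let $R$ be live in a group, and let at most nine unretrieved disks be higher than $R$ at $t$. Then $R$ is in the level-5 list of this group at $t$.

Let $i$ be the lowest level at which fewer than $2^i$ disks of $H_i$ are higher than $R$. By $(*)$, the level-$i$ list at $t$ contains $R$ and all higher disks that survive the pruning at level $i$. If $i>5$, there are at least $2^{i-1}$ of the latter. At least $2^{i-1}-9\ge2^{i-2}$ of them have been retrieved, so $R$ would have been killed. This proves the claim. In particular, we can answer $\mathrm{Top}$ from the level-5 lists in $O(\log^2n)$ time.

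*Intrusions of one disk.* The condition $u_R(t_i)\ge\varphi(t_i)$ is linear in the point $(t_i,\omega(t_i),\varphi(t_i))\in\mathbb R^3$. Build a balanced tree over the checkpoints. At each node, store a Dobkin–Kirkpatrick hierarchy [11] on its points, which answers extreme-point queries in $O(\log n)$ time. This takes $O(n\log^2n)$ preprocessing time.

We can then find the first intrusion of a given disk in a given range in $O(\log^2 n)$ time. As in Theorem 17, we skip the at most four checkpoints excluded by ownership.

*Next.* When building a group, compute the first intrusion of each live disk within each level-5 slot that lists it. Keep these checkpoints in a search tree, and remove them when the disk stops being live.

To find the first intrusion from $t_j$ onwards, search the tree of every group. Also query directly the $O(1)$ live disks of each level-5 slot that contains $t_j$. This takes $O(\log^3n)$ time, and every candidate is a true intrusion.

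Let $t_i$ be the correct answer, and let $R$ be its highest intruder. Any higher unretrieved disk owns $t_{i-1}$, $t_i$ or $t_{i+1}$, so there are at most nine. By the claim, $R$ is in the level-5 list of its group at $t_i$. Either that slot contains $t_j$, or $t_i$ is the stored first intrusion of $R$ in it. In both cases we find $t_i$. Comparing it with the next unsound gap answers $\mathrm{Next}$.

*Running time.* Building a group on $h$ disks, together with its successors, takes $O(h\log^2n)$ time. A retrieval increments $O(\log^2n)$ counts, and each increment pays for $O(1)$ kills. A killed disk passes through $O(\log n)$ groups and pays $O(\log^2n)$ towards rebuilding each. All counts start at zero, so nothing is charged to the preprocessing. Thus $\tau=O(\log^5n)$, and Theorem 15 applies. ∎

## 7 Lower bounds

For the time bound, we model reconstruction as an algebraic computation tree on the retrieved coordinates. The tree may depend arbitrarily on $F$, and each leaf determines a hull order.

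**Theorem 21.** For all $1\le r\le n-3$, there is a family $F$ of $n$ triangles such that every reconstruction program takes $\Omega(r\log n)$ time on some $P$ with $r(F,P)=r$, regardless of preprocessing.

*Proof.* Fix $n-r$ points on a circle, and take $r$ copies of a triangle that contains the circle. By placing the points of these triangles on the circle, we realise
$$\frac{(n-1)!}{(n-r-1)!}\ge\left(\frac{n-1}{e}\right)^r$$
different hull orders. Choose one realisation for each order. Replace the fixed points by triangles so small that moving within them changes none of these finitely many orders.

In each chosen realisation, retrieving the $r$ large triangles suffices. Each of them must be retrieved, since its point could otherwise lie inside the hull. So $r(F,P)=r$. The tree needs a leaf for each order, and thus has depth $\Omega(r\log n)$. ∎

The other two bounds of Theorem 17 are also optimal for constant $k$. If $F$ consists of points, then $r=0$, and preprocessing and reconstruction together compute an ordinary convex hull. So a reconstruction time of $O((r+1)\log n)$ requires $\Omega(n\log n)$ preprocessing.

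The factor 3 is optimal for deterministic algorithms by [6]. For completeness, we give an example with polygons. Take the points $(\pm10,-100)$ and sufficiently thin rectangles around the segments
$$\{-1\}\times[-4,0],\qquad\{0\}\times[-1,1],\qquad\{1\}\times[-4,0].$$
For points on these segments with $y$-coordinates $y_1,y_2,y_3$, the hull order depends only on whether $2y_2\ge y_1+y_3$.

An adversary answers the first two retrievals with the appropriate values among $y_1=0$, $y_2=-\tfrac12$ and $y_3=0$. This leaves the order undecided. It answers the last retrieval with $y_1=-4$, $y_2=1$ or $y_3=-4$. That value alone decides the order, so $r=1$, while the algorithm has made three retrievals.

## References

1. P. K. Agarwal, R. Cohen, D. Halperin, W. Mulzer. Dynamic maintenance of the lower envelope of pseudo-lines. arXiv:1902.09565.
2. R. Atanassov, P. Bose, M. Couture, A. Maheshwari, P. Morin, M. Paquette, M. Smid, S. Wuhrer. Algorithms for optimal outlier removal. *J. Discrete Algorithms* 7, 2009.
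3. S. de Berg, I. van der Hoog, E. Rotenberg, D. Rutschmann, S. Wong. Instance-optimal imprecise convex hull. *ESA* 2025. arXiv:2504.02611.
4. S. de Berg, N. M. F. Bække, F. A. Eriksen, I. van der Hoog, E. Rotenberg, D. Rutschmann. Instance and universally optimal bounds for imprecise Pareto fronts. arXiv:2605.07523, 2026.
5. G. S. Brodal, R. Jacob. Dynamic planar convex hull. *FOCS* 2002. arXiv:1902.11169.
6. R. Bruce, M. Hoffmann, D. Krizanc, R. Raman. Efficient update strategies for geometric computing with uncertainty. *Theory Comput. Syst.* 38, 2005.
7. T. M. Chan. A dynamic data structure for 3-d convex hulls and 2-d nearest neighbor queries. *J. ACM* 57, 2010.
8. T. M. Chan. Dynamic geometric data structures via shallow cuttings. arXiv:1903.08387.
9. T. M. Chan, K. Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. *Discrete Comput. Geom.* 56, 2016.
10. B. Chazelle. On the convex layers of a planar set. *IEEE Trans. Inf. Theory* 31, 1985.
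11. D. P. Dobkin, D. G. Kirkpatrick. A linear algorithm for determining the separation of convex polyhedra. *J. Algorithms* 6, 1985.
12. H. Edelsbrunner, E. P. Mücke. Simulation of simplicity. *ACM Trans. Graph.* 9, 1990.
13. Y. Giyora, H. Kaplan. Optimal dynamic vertical ray shooting in rectilinear planar subdivisions. *ACM Trans. Algorithms* 5, 2009.
14. M. Held, J. S. B. Mitchell. Triangulating input-constrained planar point sets. *Inf. Process. Lett.* 109, 2008.
15. J. Hershberger. Finding the upper envelope of $n$ line segments in $O(n\log n)$ time. *Inf. Process. Lett.* 33, 1989.
16. I. van der Hoog, I. Kostitsyna, M. Löffler, B. Speckmann. Preprocessing ambiguous imprecise points. *SoCG* 2019.
17. I. van der Hoog, I. Kostitsyna, M. Löffler, B. Speckmann. Preprocessing imprecise points for the Pareto front. *SODA* 2022.
18. S. Kahan. A model for data in motion. *STOC* 1991.
19. H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth, M. Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. *SODA* 2017. arXiv:1604.03654.
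20. M. Löffler, B. Raichel. Preprocessing disks for convex hulls, revisited. arXiv:2502.03633, 2025.
21. T. Nagai, S. Yasutome, N. Tokura. Convex hull problem with imprecise input. *JCDCG* 1998.
22. F. P. Preparata. An optimal real-time algorithm for planar convex hulls. *Commun. ACM* 22, 1979.
23. M. Sharir, P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications.* Cambridge University Press, 1995.
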